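# Marginal and dependence uncertainty: short proofs of duality and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl, Kupper, Lux and Papapantoleon proved a transport duality for Fréchet classes in which the joint distribution function is constrained on an arbitrary set, while the marginals are either fixed or dominated by given measures. We give a short proof of their theorem in full generality. One application of the Hahn–Banach theorem produces the distribution function of an optimal measure, and the constraints can be read off from it. We also obtain their solution of the two-dimensional problem for $f=1_B$ by writing down an optimizer. A counterexample shows that the asserted extension of this solution to dimensions $d\ge3$ is false.

*Keywords:* Fréchet classes, marginal uncertainty, optimal transport duality, improved Fréchet–Hoeffding bounds.

*AMS classification:* 60E15, 49N15, 28A35.

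## 1. Introduction

The Fréchet–Hoeffding bounds describe what the marginals $F_1^*,\dots,F_d^*$ of a random vector reveal about its distribution function $F$. They can be tightened when more is known. If $F(s)\le\pi_s$ for all $s$ in a set $S\subset\mathbb R^d$, then

$$
F(x)\le \min_{j}F_j^*(x_j)\wedge\inf_{s\in S}\Big\{\pi_s+\sum_{j=1}^d\big(F_j^*(x_j)-F_j^*(s_j)\big)^+\Big\}. \tag{1.1}
$$

This is the improved upper Fréchet–Hoeffding bound; see Tankov [11] and Lux and Papapantoleon [4]. In financial terms, $F(x)$ is the price of a multi-asset digital option, and each term on the right is the cost of a portfolio that dominates it.

Bartl, Kupper, Lux and Papapantoleon [1] study the corresponding problem for any bounded upper semicontinuous payoff, and also allow uncertainty in the marginals. Their main theorem says that the largest price consistent with the data equals the infimum of the superhedging costs. It also characterizes consistency of the data by a no-arbitrage condition. They then solve the hedging problem for a digital option on two assets, in order to prove that (1.1) is pointwise sharp under marginal uncertainty. All our references to statements in [1] concern the arXiv version.

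The duality is proved in [1] through a representation theorem for increasing convex functionals. This requires continuity from above of the superhedging price, and the computation of its conjugates over both continuous and upper semicontinuous functions. Dragazi, Liu and Papapantoleon [3] follow the same route for continuous payoffs. A second route starts from the unconstrained Kantorovich duality. Zaev [12] combines it with weak compactness and a minimax theorem to treat continuous linear constraints. Lux and Rüschendorf [5] use it for fixed marginals and copulas lying between two quasi-copulas.

This note makes three contributions.

- We prove the whole duality theorem of [1] by one argument, which covers fixed marginals, dominated marginals, attainment and the no-arbitrage criterion. It needs no conjugates, weak compactness or minimax theorem. It also does not assume the Kantorovich duality, which is the special case without constraints. The argument adapts a classical approach to unconstrained marginal problems, credited in Remark 2.4.
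- We prove the explicit two-dimensional solution of [1] by exhibiting an optimal measure. This replaces an induction over hedging strategies, uses only the elementary half of the duality, and allows infinitely many constraints.
- We show that the pointwise sharpness of (1.1), which is stated in [1, Section 4] for every dimension, fails for every $d\ge3$.

Section 2 proves the duality and Section 3 the explicit solution. Section 4 discusses sharpness, and Appendix A contains the counterexample.

## 2. Transport and relaxed transport duality

We use the setting of [1]. Fix $d\ge1$, Borel probability measures $\nu_1,\dots,\nu_d$ on $\mathbb R$, and an arbitrary index set $I$. For each $i\in I$ we are given numbers $0\le\underline\pi^i\le\overline\pi^i\le1$ and a set

$$
A^i=(-\infty,A^i_1]\times\dots\times(-\infty,A^i_d].
$$

A *strategy* $\theta=(f_1,\dots,f_d,a)$ consists of bounded Borel functions $f_j\colon\mathbb R\to\mathbb R$ and a finitely supported $a\in\mathbb R^I$. Its payoff and its price are

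$$
h_\theta(x)=\sum_{j=1}^d f_j(x_j)+\sum_{i\in I}a^i1_{A^i}(x),
\qquad
\pi(\theta)=\sum_{j=1}^d\int f_j\,\mathrm d\nu_j+\sum_{i\in I}\max\{a^i\underline\pi^i,\,a^i\overline\pi^i\}.
$$

The maximum equals $a^{i+}\overline\pi^i-a^{i-}\underline\pi^i$, which is the form used in [1]. Let $\Theta(f)$ be the set of strategies with $h_\theta\ge f$ everywhere. Let $\Theta_0(f)$ be the subset without short positions, that is, with all $f_j\ge0$ and all $a^i\ge0$. The superhedging prices are

$$
\phi(f)=\inf_{\theta\in\Theta(f)}\pi(\theta),\qquad \phi_0(f)=\inf_{\theta\in\Theta_0(f)}\pi(\theta).
$$

For a Borel measure $\mu$ on $\mathbb R^d$, write $\mu_j$ for its $j$-th marginal, and write $\mu_j\le\nu_j$ if this inequality holds on all Borel sets. Put

$$
\begin{aligned}
\mathcal Q&=\{\mu:\ \mu_j=\nu_j\text{ and }\underline\pi^i\le\mu(A^i)\le\overline\pi^i\text{ for all }j,i\},\\
\mathcal Q_0&=\{\mu:\ \mu_j\le\nu_j\text{ and }\mu(A^i)\le\overline\pi^i\text{ for all }j,i\}.
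\end{aligned}
$$

Thus $\mathcal Q$ consists of probability measures and $\mathcal Q_0$ of sub-probability measures.

**Definition 2.1.** A *uniform strong arbitrage* is a strategy $\theta$ with $\pi(\theta)\le0$ and $h_\theta\ge\varepsilon$ for some constant $\varepsilon>0$.

**Theorem 2.2** ([1, Section 2])**.** *Let $f\colon\mathbb R^d\to\mathbb R$ be bounded and upper semicontinuous. The set $\mathcal Q$ is nonempty if and only if there is no uniform strong arbitrage, and then*

$$
\phi(f)=\max_{\mu\in\mathcal Q}\int f\,\mathrm d\mu. \tag{2.1}
$$

*Without any assumption on arbitrage,*

$$
\phi_0(f)=\max_{\mu\in\mathcal Q_0}\int f\,\mathrm d\mu. \tag{2.2}
$$

By an *interval* we mean a set $(s,t]\cap\mathbb R$ with $s,t\in[-\infty,\infty]$; it is empty if $s\ge t$. A *box* is a product of $d$ intervals. In particular, $\mathbb R^d$ and all the $A^i$ are boxes. Inequalities between vectors are coordinatewise. Apart from basic measure theory, we use two textbook facts.

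- **Hahn–Banach theorem.** If $p$ is a real-valued sublinear functional on a real vector space $V$ and $f\in V$, there is a linear functional $L\le p$ on $V$ with $L(f)=p(f)$.
- **Distribution functions define measures** [2, Theorem 12.5]. Let $F\colon\mathbb R^d\to\mathbb R$ be continuous from above. Suppose that its increment $\Delta_RF$, the usual alternating sum over the vertices of $R$, is nonnegative for every bounded box $R$. Then there is a Borel measure $\mu$ with $\mu(R)=\Delta_RF$ for all such $R$.

From now on, $V$ is the space of bounded Borel functions on $\mathbb R^d$, and we abbreviate $L(1_E)$ to $L(E)$.

**Lemma 2.3.** *Let $L$ be a positive linear functional on $V$ such that $L(\{x:x_j\in J\})\le\nu_j(J)$ for all $j$ and all Borel sets $J\subset\mathbb R$. Then there is a Borel measure $\mu$ on $\mathbb R^d$ such that*

*(i) $\mu(R)=L(R)$ for every box $R$;*

*(ii) $\mu_j\le\nu_j$ for every $j$;*

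*(iii) $L(f)\le\int f\,\mathrm d\mu$ for every bounded upper semicontinuous $f$.*

*Proof.* Set $F(t)=L(\{x:x\le t\})$. For $s\le t$, the hypotheses give

$$
0\le F(t)-F(s)\le\sum_{j=1}^d L(\{x:s_j<x_j\le t_j\})\le\sum_{j=1}^d\nu_j((s_j,t_j]), \tag{2.3}
$$

so $F$ is continuous from above. By linearity, $\Delta_RF=L(R)\ge0$ for every bounded box $R$. Hence some Borel measure $\mu$ agrees with $L$ on bounded boxes. If $R$ is any box and $R_n=R\cap(-n,n]^d$, then

$$
0\le L(R)-\mu(R_n)=L(R\setminus R_n)\le\sum_{j=1}^d\nu_j\big(\mathbb R\setminus(-n,n]\big)\longrightarrow0.
$$

This proves (i).

By (i), we have $\mu_j(J)\le\nu_j(J)$ for intervals $J$, and hence on the algebra of their finite disjoint unions. In particular, $\mu$ is finite. The monotone class theorem now gives (ii).

For (iii), partition $\mathbb R^d$ into finitely many boxes by cutting each axis at the points $k/n$, where $k=-n^2,\dots,n^2$. On each box, let $f^n$ equal the supremum of $f$ over that box. Then $f\le f^n\le\sup f$. For large $n$, the box containing a given point $x$ is a cube of side $1/n$, so upper semicontinuity gives $f^n(x)\to f(x)$. By positivity, (i) and dominated convergence,

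$$
L(f)\le L(f^n)=\int f^n\,\mathrm d\mu\longrightarrow\int f\,\mathrm d\mu. \qquad\blacksquare
$$

*Proof of Theorem 2.2.* *Step 1: weak duality.* Let $g\in V$. Integrating the inequality $g\le h_\theta$ gives

$$
\int g\,\mathrm d\mu\le\pi(\theta)
\quad\text{whenever } (\mu,\theta)\in\mathcal Q\times\Theta(g)\ \text{ or }\ (\mu,\theta)\in\mathcal Q_0\times\Theta_0(g). \tag{2.4}
$$

Taking $g=f$ proves "$\ge$" in (2.1) and (2.2). Taking $g=\varepsilon$ shows that there is no uniform strong arbitrage if $\mathcal Q\ne\emptyset$.

*Step 2: the superhedging prices are finite and sublinear.* Clearly $0\le\phi_0(g)\le(\sup g)^+$ and $\phi(g)\le\phi_0(g)$. If there is no uniform strong arbitrage, then also $\phi(g)\ge\inf g$. Indeed, if some $\theta\in\Theta(g)$ had price $c<\inf g$, replacing $f_1$ by $f_1-c$ would give price $0$ and payoff at least $\inf g-c>0$.

Now let $p=\phi_0$, or let $p=\phi$ and assume that there is no uniform strong arbitrage. In both cases $p$ is real-valued on $V$. It is sublinear because the permitted strategies form a convex cone, on which the payoff is linear and the price is sublinear.

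*Step 3: an optimal measure.* Choose a linear $L\le p$ with $L(f)=p(f)$. The zero strategy and the strategies holding a single option show that

$$
L(g)\le0\ \text{ for }g\le0,\qquad L(\{x:x_j\in J\})\le\nu_j(J),\qquad L(A^i)\le\overline\pi^i.
$$

So Lemma 2.3 applies. The resulting measure $\mu$ lies in $\mathcal Q_0$ by (i) and (ii), and (iii) gives

$$
p(f)=L(f)\le\int f\,\mathrm d\mu.
$$

For $p=\phi_0$, this proves (2.2).

For $p=\phi$, short positions give in addition $L(-1)\le-1$ and $L(-1_{A^i})\le-\underline\pi^i$. By (i), this means $\mu(\mathbb R^d)\ge1$ and $\mu(A^i)\ge\underline\pi^i$. The first inequality and $\mu_j\le\nu_j$ force $\mu_j=\nu_j$. Hence $\mu\in\mathcal Q$, which proves both $\mathcal Q\neq\emptyset$ and (2.1). $\blacksquare$

**Remark 2.4.** For unconstrained marginal problems, it is classical to find a finitely additive optimizer first and then show that it is countably additive on rectangles. See Ramachandran and Rüschendorf [8], Rachev and Rüschendorf [7, Section 2.1], and the account in Rigo [9]. The countable additivity goes back to Marczewski and Ryll-Nardzewski [6]. Lemma 2.3 is a Euclidean form of this idea, in which the familiar Lipschitz estimate (2.3) from copula theory replaces the theory of perfect measures.

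Our observation is that this approach handles the constraints of [1] with no further work. The functional $L$ need not equal integration against $\mu$. However, the two agree on boxes, and membership in $\mathcal Q$ or $\mathcal Q_0$ is decided on boxes.

## 3. An explicit optimizer for $f=1_B$

Let $B=(-\infty,B_1]\times\dots\times(-\infty,B_d]$, and let $F_j^*$ be the distribution function of $\nu_j$. With the convention $\inf\emptyset=\infty$, define

$$
b_j=F_j^*(B_j),\qquad
\delta_j^i=\nu_j((A_j^i,B_j])=\big(b_j-F_j^*(A_j^i)\big)^+,\qquad
m=\min_j b_j\wedge\inf_{i\in I}\Big\{\overline\pi^i+\sum_{j=1}^d\delta_j^i\Big\}.
$$

For $d=2$ and finite $I$, the next result is the theorem of [1, Section 3].

**Theorem 3.1.** *Let $d\le2$ and let $I$ be arbitrary. Then*

$$
\max_{\mu\in\mathcal Q_0}\mu(B)=\phi_0(1_B)=m.
$$

The optimizer takes from each marginal the uppermost mass $m$ in $(-\infty,B_j]$ and pairs the two pieces in opposite order. Such countermonotone pairings of parts of the marginals are a standard device in bounds for sums of random variables; see Rüschendorf [10].

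*Proof.* The superhedges

$$
1_B(x)\le1_{(-\infty,B_j]}(x_j)
\qquad\text{and}\qquad
1_B(x)\le1_{A^i}(x)+\sum_{j=1}^d1_{(A_j^i,B_j]}(x_j)
$$

show that $\phi_0(1_B)\le m$. By (2.4), it suffices to find $\mu\in\mathcal Q_0$ with $\mu(B)=m$.

Let $q_j\colon(0,1)\to\mathbb R$ be the quantile function of $\nu_j$. It maps Lebesgue measure to $\nu_j$, and $q_j(v)\le t$ if and only if $v\le F_j^*(t)$. For $d=2$, let $\mu$ be the image of Lebesgue measure on $(0,m)$ under

$$
X(u)=\big(q_1(b_1-u),\ q_2(b_2-m+u)\big).
$$

The argument of $q_j$ runs at unit speed through $(b_j-m,b_j)\subset(0,1)$. Hence $\mu_j\le\nu_j$. Moreover, $X$ takes its values in $B$, so $\mu(B)=m$. Finally, for $0<u<m$ we have $X(u)\in A^i$ if and only if $\delta_1^i\le u\le m-\delta_2^i$. By the definition of $m$,

$$
\mu(A^i)=(m-\delta_1^i-\delta_2^i)^+\le\overline\pi^i.
$$

Thus $\mu\in\mathcal Q_0$. For $d=1$, omit the second coordinate and $\delta_2^i$. $\blacksquare$

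## 4. Sharpness of the improved upper Fréchet–Hoeffding bound

Let $S\subset\mathbb R^d$ and let $\pi_s\in[0,1]$ for $s\in S$. The relaxed Fréchet class $\mathcal F^{S,\pi}_{\preceq_0}$ of [1] consists of the distribution functions of the measures in $\mathcal Q_0$, where

$$
I=S,\qquad A^s=\{y:y\le s\},\qquad \overline\pi^s=\pi_s.
$$

**Corollary 4.1.** *Let $d\le2$. For every $x\in\mathbb R^d$, the maximum of $F(x)$ over $F\in\mathcal F^{S,\pi}_{\preceq_0}$ exists and equals the right-hand side of (1.1).*

*Proof.* Apply Theorem 3.1 to $B=\{y:y\le x\}$. $\blacksquare$

The optimizer in Section 3 meets all constraints at once because the lower Fréchet–Hoeffding bound is a distribution function in dimension two. That property is lost in higher dimensions. In [1], the proof is given for $d=2$, and the general case is said to follow analogously. Appendix A shows that Theorem 3.1 and Corollary 4.1 in fact fail for every $d\ge3$. This does not affect Theorem 2.2, which holds in all dimensions.

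## Appendix A. The bound is not pointwise sharp for $\mathcal F^{S,\pi}_{\preceq_0}$ when $d\ge3$

**Example A.1.** Let $d=3$, let each $\nu_j$ be uniform on $\{1,2,3\}$, and take

$$
S=\{(1,1,2),(1,2,1),(2,1,1)\},\qquad \pi_s=0\ \text{ for }s\in S,\qquad x=(2,2,2).
$$

The right-hand side of (1.1) equals $\frac23\wedge(\frac13+\frac13)=\frac23$.

Let $B=\{y:y\le x\}$ and $\mu\in\mathcal Q_0$. Then $\mu$ is concentrated on $\{1,2,3\}^3$. A point of $\{1,2\}^3$ with at most one coordinate equal to $2$ lies below some $s\in S$, so it has no mass. Hence $\mu$-almost every point of $B$ has at least two coordinates equal to $2$, and

$$
2\mu(B)\le\sum_{j=1}^3\mu_j(\{2\})\le1.
$$

Equality holds for the uniform distribution on the six points

$$
(1,2,2),\quad(2,1,2),\quad(2,2,1),\quad(1,3,3),\quad(3,1,3),\quad(3,3,1).
$$

This distribution has marginals exactly $\nu_j$ and gives no mass to any $A^s$. So the data are consistent even with fixed marginals, and

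$$
\max_{F\in\mathcal F^{S,\pi}_{\preceq_0}}F(x)=\frac12<\frac23.
$$

For $d>3$, let $\nu_4,\dots,\nu_d$ be the point mass at $0$, and append zeros to all the points above. Both values are unchanged.

## References

[1] D. Bartl, M. Kupper, T. Lux and A. Papapantoleon, with an appendix by S. Eckstein. Marginal and dependence uncertainty: bounds, optimal transport, and sharpness. arXiv:1709.00641. Journal version: *SIAM J. Control Optim.* 60(1), 2022.

[2] P. Billingsley. *Probability and Measure*, 3rd edition. Wiley, 1995.

[3] E. Dragazi, S. Liu and A. Papapantoleon. Improved model-free bounds for multi-asset options using option-implied information and deep learning. arXiv:2404.02343.

[4] T. Lux and A. Papapantoleon. Improved Fréchet–Hoeffding bounds on $d$-copulas and applications in model-free finance. *Ann. Appl. Probab.* 27:3633–3671, 2017.

[5] T. Lux and L. Rüschendorf. Value-at-Risk bounds with two-sided dependence information. *Math. Finance* 29, 2019.

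[6] E. Marczewski and C. Ryll-Nardzewski. Remarks on the compactness and non direct products of measures. *Fund. Math.* 40, 1953.

[7] S. T. Rachev and L. Rüschendorf. *Mass Transportation Problems, Vol. I: Theory*. Springer, 1998.

[8] D. Ramachandran and L. Rüschendorf. A general duality theorem for marginal problems. *Probab. Theory Related Fields* 101, 1995.

[9] P. Rigo. A note on duality theorems in mass transportation. arXiv:1907.07059.

[10] L. Rüschendorf. Random variables with maximum sums. *Adv. Appl. Probab.* 14, 1982.

[11] P. Tankov. Improved Fréchet bounds and model-free pricing of multi-asset options. *J. Appl. Probab.* 48, 2011.

[12] D. Zaev. On the Monge–Kantorovich problem with additional linear constraints. arXiv:1404.4962.
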